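\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,tikz}
\usepackage[letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\tc}{t_{\mathrm{cov}}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{The cover time of a biased random walk on an arbitrary graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider, on an arbitrary connected graph, the random walk that crosses an unvisited edge whenever one is available. We bound its cover time in terms of the cover time of simple random walk and the $\ell^1$ norm of electrical currents. Every bounded degree graph attains this bound after a local modification. In particular, the preference for new edges can slow the covering of a cubic graph by a factor of order $\sqrt{n/\log n}$, and by no more. It can also make the walk recurrent on a locally modified $\Z^3$ and transient on a locally modified $\Z^2$.
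\end{abstract}

\section{Introduction}

Preferring unused edges is one of several local rules intended to make a random walk cover a graph sooner. Others are (i) forbidding backtracking, see Alon, Benjamini, Lubetzky and Sodin \cite{ABLS}, (ii) favouring vertices of low degree, see David and Feige \cite{DF}, and (iii) using the edges at each vertex in rotation, see Friedrich and Sauerwald \cite{FS}. The preference for unused edges has been analysed on graphs with even degrees, on expanders and on random regular graphs. For bounded degree graphs in these classes it never costs more than a constant factor, and it sometimes gains much more. In this paper we treat arbitrary graphs. We show that the preference can be very harmful, find the exact order of the possible loss, and identify the electrical quantity responsible for it.

\subsection{Unvisited edge process}

The process was introduced by Orenshtein and Shinkar \cite{OS}, who call it the \emph{greedy random walk}, and by Berenbrink, Cooper and Friedetzky \cite{BCF}, who call it the \emph{edge-process}. If all degrees are even, a run of steps along unvisited edges can only end where it began. The other steps therefore join up to form a simple random walk, and this leads to the following result.

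\begin{theorem}[\cite{BCF,OS}]\label{thm:even}
Suppose that every vertex of the connected graph $G$ has even degree. If $G$ is finite, the expected edge cover time of the process is at most the number of edges plus the cover time of simple random walk. If simple random walk on $G$ is transient, then so is the process.
\end{theorem}

With odd degrees the steps do not join up, and much less is known. For regular graphs with $n$ vertices, $m$ edges and eigenvalue gap $1-\lambda$, the bound $m+O(n\log n/(1-\lambda))$ is proved in \cite{OS}. Cooper, Frieze and Johansson \cite{CFJ} showed that the vertex and edge cover times of a random cubic graph are asymptotic to $n\log n$ and $\frac32n\log n$, half the values for simple random walk. Johansson \cite{J} extended this to random regular graphs of every fixed odd degree. Transience on lattices with odd degrees is left open in \cite{OS}.

\subsection{Our results}

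Let $G=(V,E)$ be a connected graph with $n\ge2$ vertices and $m$ edges, and let $k$ be the number of vertices of odd degree. Each edge starts red and turns blue when it is first crossed. If the current vertex has a red edge, the walk must leave along a red edge. The choice is made by a \emph{rule}, which may be random and may depend on the whole past. Otherwise the walk moves to a uniformly random neighbour. As in \cite{CFJ}, the \emph{biased random walk} is the process whose rule picks a red edge uniformly at random. This is the rule meant unless we say otherwise.

Let $C_V$ and $C_E$ be the numbers of steps needed to visit all vertices and all edges. Let $T_V(G)\le T_E(G)$ be their expectations, maximised over the starting vertex. We write $\tc$ and $\thit$ for the cover time and the maximum expected hitting time of simple random walk.

Regard the edges as unit resistors, and let $i_{uv}$ be the unit current flow from $u$ to $v$. Put
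\[
R(u,v)=\sum_{e\in E}i_{uv}(e)^2,\qquad \Lambda(u,v)=\sum_{e\in E}|i_{uv}(e)|,
\]
and let $R$ and $\Lambda$ be the maxima over $u,v$. Thus $R(u,v)$ is the effective resistance, which governs simple random walk. The new term in our bound is its $\ell^1$ counterpart.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for every connected graph and every rule,
\[
T_E(G)\le C\bigl(m+\tc+m\min\{\Lambda,kR\}\bigr).
\]
Consequently $T_E(G)=O(m\sqrt{\thit})$, $T_E(G)=O(mn)$ and $T_E(G)=O(m+(k+1)\tc)$.
\end{theorem}

The bound is sharp on every bounded degree graph, up to a local modification. To form a \emph{$\beta$-decoration} of $G$, fix a connected graph with two terminals and at most $\beta$ edges. Substitute a copy of it, either way round, for each edge of $G$. Then hang from any of the original vertices a connected graph with at most $\beta$ edges. We call the original vertices \emph{base vertices}. All the copies have the same resistance. So simple random walk on a decoration, observed when it passes from one base vertex to another, is simple random walk on $G$.

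\begin{theorem}\label{thm:lower}
There is an absolute constant $\beta$ such that the following hold for the biased random walk.
\begin{enumerate}[(i)]
\item Every connected graph $G$ has a $\beta$-decoration $G'$, with all degrees odd, such that $T_V(G')\ge m\Lambda(G)$. If $G$ is cubic then so is $G'$.
\item If $G$ has maximum degree at most $D$, then the maxima of $T_V(G')$ and of $T_E(G')$ over its $\beta$-decorations are both
$\Theta\bigl(\tc(G)+m\Lambda(G)\bigr)$,
with constants depending only on $D$.
\end{enumerate}
\end{theorem}

This determines the worst case for cubic graphs.

\begin{corollary}\label{cor:cubic}
For every connected cubic graph and every rule,
\[
T_E=O\bigl(n\sqrt{\thit}\bigr)\qquad\text{and}\qquad T_E/\tc=O\bigl(\sqrt{n/\log n}\bigr).
\]
Both bounds are attained, even by the vertex cover time of the biased random walk. The first is attained for every order of $\thit$ between $n$ and $n^2$. The second is attained by cubic graphs with
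\[
\tc=\Theta(n\log n)\qquad\text{and}\qquad T_V=\Theta\bigl(n^{3/2}\sqrt{\log n}\bigr).
\]
\end{corollary}

So a walk that halves the cover time of almost every cubic graph is polynomially slower than simple random walk on some cubic graphs. If the rule may be chosen badly, this happens even on highly symmetric graphs.

\begin{theorem}\label{thm:transitive}
There are arbitrarily large vertex-transitive graphs of bounded degree on which simple random walk crosses every edge in expected time $O(n\log n)$, while some rule gives $T_E=\Theta(n^{3/2})$.
\end{theorem}

On infinite graphs the same mechanism breaks the link with simple random walk in both directions.

\begin{theorem}\label{thm:lattice}
Let $d\ge2$. There are two decorations of $\Z^d$ with all degrees odd, differing only in which way round the copies are inserted, with the following properties. Start the biased random walk at the origin.
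\begin{enumerate}[(i)]
\item On the first, it almost surely visits every vertex infinitely often.
\item The second is invariant under the translations of $\Z^d$. On it, the walk almost surely visits every vertex finitely often.
\end{enumerate}
\end{theorem}

Simple random walk is recurrent on both graphs if $d=2$, and transient on both if $d\ge3$. Hence neither part of Theorem \ref{thm:even} survives without the parity assumption. Theorem \ref{thm:lattice} does not settle the question of \cite{OS} for familiar lattices such as $\Z^3\times K_2$. Our recurrent example is periodic within each orthant, and we do not know whether there is a fully periodic one when $d\ge3$.

\section{Outline proof of Theorems \ref{thm:upper}--\ref{thm:lattice}}\label{sec:outline}

Let $X_0,X_1,\dots$ be the walk. A step is \emph{red} or \emph{blue} according to the colour of its edge just before the step, and a \emph{phase} is a maximal run of steps of one colour. A vertex is \emph{exhausted} once all its edges are blue. The blue steps are exactly the steps from exhausted vertices. Let $\ell_t(x)$ be the number of blue steps taken from $x$ before time $t$, divided by $\deg(x)$.

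For a function $h$ on the vertices, write
\[
\Delta h(x)=\sum_{y\sim x}(h(y)-h(x)),\qquad \|\nabla h\|_1=\sum_{xy\in E}|h(y)-h(x)|.
\]
Let the \emph{flux} $F_t(h)$ be the sum of $h(X_{j+1})-h(X_j)$ over the red steps with $j<t$. Then
\begin{equation}\label{eq:dynkin}
h(X_t)-h(X_0)=\sum_x\ell_t(x)\Delta h(x)+F_t(h)+M_t(h).
\end{equation}
Here $M_t(h)$ is the martingale obtained by summing $h(X_{j+1})-h(X_j)-\Delta h(X_j)/\deg(X_j)$ over the blue steps with $j<t$.

If all degrees are even, the flux returns to zero at the end of each red phase. In general $|F_t(h)|\le\|\nabla h\|_1$, because each edge is crossed by at most one red step. Theorem \ref{thm:upper} follows from this bound and a chaining estimate for $M_t$. For Theorems \ref{thm:lower} and \ref{thm:lattice} we show that the flux really can have order $\|\nabla h\|_1$. To do so we build a subgraph that dictates the direction in which its edges are first crossed, although the rule is uniform.

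A \emph{ratchet} has two terminals, the \emph{tail} $p$ and the \emph{head} $q$. It is built from integers $N\ge4$ and $W,J,L_1,L_2\ge2$ as follows; see Figure \ref{fig:ratchet}.
\begin{itemize}
\item The \emph{spine} is a path from $p$ to $q$. It runs through $p,a_1,\dots,a_N$, then along a path of length $W$ from $a_N$ to $b_1$ called the \emph{wire}, and then through $b_1,\dots,b_N,q$.
\item For each $i\le N$ there is a \emph{guard}, with its own vertices $y_1,z_1,\dots,y_J,z_J$. It has the edge $b_iy_1$, the edges $z_jy_{j+1}$ for $j<J$, and two internally disjoint paths of length $L_1$ from $y_j$ to $z_j$ for each $j\le J$.
\item For each $i\le N$ a path of length $L_2$, called a \emph{chute}, joins $a_i$ to the vertex $z_J$ of the $i$th guard.
\end{itemize}
Every interior vertex of the ratchet has degree 2 or 3. The walk runs straight through a red path however long it is, but it seldom gets through a long blue path. On its first visit a guard will usually turn the walk back, leaving long blue paths in its way. The chute is then first entered from $a_i$.

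\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.4pt}]
\foreach \nm/\x/\lb in {p/0/p,a1/1/a_1,ai/2.3/a_i,aN/3.6/a_N,b1/7.4/b_1,bi/8.7/b_i,bN/10/b_N,q/11/q}
 \node[v,label=above:{$\lb$}] (\nm) at (\x,0) {};
\foreach \nm/\x/\lb in {y1/8.7/y_1,z1/7.2/z_1,y2/6.4/y_2,z2/4.9/z_2}
 \node[v,label=below:{$\lb$}] (\nm) at (\x,-1.3) {};
\draw (p)--(a1) (bN)--(q) (bi)--(y1) (z1)--(y2);
\draw[dotted] (a1)--(ai)--(aN) (b1)--(bi)--(bN);
\draw[very thick] (aN)--node[above]{wire}(b1);
\draw[very thick] (y1) to[bend left=35] (z1);
\draw[very thick] (y1) to[bend right=35] (z1);
\draw[very thick] (y2) to[bend left=35] (z2);
\draw[very thick] (y2) to[bend right=35] (z2);
\draw[very thick] (ai) to[bend right=30] node[below left]{chute} (z2);
\end{tikzpicture}
\caption{A ratchet with $J=2$. Only the $i$th chute and guard are drawn. Thick lines are long paths.}
\label{fig:ratchet}
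\end{figure}

Let $G$ be connected and locally finite, and let $\sigma$ be an orientation that directs each edge $e$ from $p_e$ to $q_e$. The \emph{bare graph} $G^\sigma_0$ has a ratchet with tail $p_e$ and head $q_e$ in place of each edge $e$. A \emph{block} is a $K_4$ with one edge subdivided. We obtain $G^\sigma$ from $G^\sigma_0$ by giving each vertex of even degree its own block, and joining it by an edge to the subdividing vertex. Then $G^\sigma$ is a decoration of $G$ with all degrees odd, and it is cubic if $G$ is cubic. Walks on these graphs will always start at a base vertex.

\begin{lemma}\label{lem:blocks}
Delete from the biased random walk on $G^\sigma$ all steps along edges not in $G_0^\sigma$. What remains is the biased random walk on $G^\sigma_0$.
\end{lemma}
\begin{proof}
A walk that enters the block at $x$ almost surely returns to $x$, and changes no colour in $G^\sigma_0$ meanwhile. By symmetry, the next edge of $G_0^\sigma$ that it takes from $x$ is uniform among the red edges of $G_0^\sigma$ at $x$ if there are any. Otherwise it is uniform among all edges of $G_0^\sigma$ at $x$.
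\end{proof}

So lower bounds on $T_V$, recurrence and transience may all be proved on the bare graph.

We generate the biased random walk from independent data at the vertices. Each vertex has a uniformly random \emph{order} on its edges, and an infinite \emph{stack} of independent uniformly random incident edges. A red step takes the first red edge in the order. A blue step takes the next unread entry of the stack. Given the past, the red edges at a vertex are in uniformly random relative order, so this produces the right process.

Let $\eta$ be the function on a ratchet with $\eta(p)=0$ and $\eta(q)=1$ that is harmonic at the interior vertices. Let $\kappa=\eta(a_1)=1-\eta(b_N)\in(0,1)$ be the effective conductance of the ratchet. For the ratchet replacing $e$, define the following quantities at time $t$.
\begin{itemize}
\item $\Phi_e(t)$ is the sum of the increments of $\eta$ over the red steps taken in it.
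\item $Q_e(t)$ is the number of its chutes that are blue.
\item $I_e(t)$ is the indicator that its edge $pa_1$ is blue.
\item $S_e(t)$ is the indicator that the walk has entered its interior.
\end{itemize}
The main lemma, proved in Section \ref{sec:ratchet}, holds however the rest of the graph sends the walk into the ratchet.

\begin{lemma}\label{lem:ratchet}
Let $0<\e\le1$. The parameters of the ratchet can be chosen, depending only on $\e$, so that the following holds on every bare graph. There are bounded i.i.d.\ random variables $\xi_e\ge0$ with $\E\xi_e\le\e$, where $\xi_e$ is a function of the data at the interior vertices of ratchet $e$. Almost surely, whenever $X_t$ is a base vertex,
\[
\Phi_e(t)\ \ge\ \max\{Q_e(t)-1,\ I_e(t)\}-\xi_eS_e(t).
\]
\end{lemma}

To apply it, take a function $\psi$ on the base vertices and extend it to ratchet $e$ as $\psi(p_e)+(\psi(q_e)-\psi(p_e))\eta$. The extension is harmonic at interior vertices. At a base vertex its Laplacian is $\kappa\Delta_G\psi$, where $\Delta_G$ is the Laplacian of $G$. So when $X_t$ is a base vertex, \eqref{eq:dynkin} reads
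\begin{equation}\label{eq:base}
\psi(X_t)-\psi(X_0)=\kappa\sum_{x\in V}\ell_t(x)\Delta_G\psi(x)+F_t+M_t,
\qquad F_t=\sum_{e\in E}\bigl(\psi(q_e)-\psi(p_e)\bigr)\Phi_e(t).
\end{equation}
If every ratchet points towards larger values of $\psi$, then $F_t$ becomes large. When $\psi$ is bounded, only a large number of blue steps can balance it. This gives Theorem \ref{thm:lower}(i).

For lattices we also need to know that new vertices are found quickly enough. The next lemma is proved in Section \ref{sec:range}.

\begin{lemma}\label{lem:range}
Fix a ratchet and $d\ge2$, and let $\sigma$ be any orientation of $\Z^d$. Let $\tau_s$ be the first time at which the walk on the bare graph has visited $s$ base vertices. Then $\E\tau_s=O(s^{1+1/d}\log 2s)$.
\end{lemma}

Several of our tools come from earlier work. Identities like \eqref{eq:dynkin}, with errors bounded by the gradient of a hitting time, are used for rotor walks by Holroyd and Propp \cite{HP} and in \cite{FS}. The chaining step follows the bound on blanket times of Ding, Lee and Peres \cite{DLP}. Lemma \ref{lem:range} uses the argument of Bou-Rabee and Peres \cite{BP} for once-reinforced walk. Ratchets let the biased walk imitate an excited random walk. Theorem \ref{thm:lattice}(i) is thus the analogue of Kozma's recurrence theorem for the centrally excited walk, see Bou-Rabee, Nguyen, Peres and Singh \cite{BNPS}, who also use quadratic and Green function martingales. Part (ii) is the analogue of the transience theorem of Benjamini and Wilson \cite{BW}, and its proof compares the range with a martingale as in \cite{MPRV}.

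\section{Electrical properties of graphs}\label{sec:facts}

This section lists the facts that we quote. The letters $c,C$ denote positive constants. They are absolute in this section and the next. Later they may depend on the ratchet, the degree bound and the dimension.

For a metric $\rho$ on $V$ and $\alpha\in\{1,2\}$, Talagrand's functional is
\[
\gamma_\alpha(V,\rho)=\inf\max_{x\in V}\sum_{j\ge0}2^{j/\alpha}\,\mathrm{diam}_\rho A_j(x).
\]
The infimum is over sequences of partitions $\mathcal A_j$ of $V$, each refining the previous one, with $|\mathcal A_0|=1$ and $|\mathcal A_j|\le2^{2^j}$. Here $A_j(x)$ is the part containing $x$. Both $R(\cdot,\cdot)$ and its square root are metrics. Put $\gamma=\gamma_2(V,\sqrt{R(\cdot,\cdot)})$. Directly from the definition,
\begin{equation}\label{eq:gamma}
R\le\gamma^2\qquad\text{and}\qquad\gamma_1(V,R(\cdot,\cdot))\le\gamma^2.
\end{equation}

\begin{lemma}\label{lem:facts}
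Let $G$ be a finite connected graph.
\begin{enumerate}[(i)]
\item $R(u,v)\le\mathrm{dist}(u,v)\le\Lambda(u,v)\le\min\{n-1,\sqrt{mR(u,v)}\}$.
\item $mR\le\thit\le2mR$ and $cn\log n\le\tc\le2mn$.
\item $\tc=\Theta(m\gamma^2)=\Theta\bigl(m(\E\max_x\zeta_x)^2\bigr)$, where $\zeta$ is a centred Gaussian vector with $\E(\zeta_u-\zeta_v)^2=R(u,v)$.
\item $\gamma\le C\int_0^{\sqrt R}\sqrt{\log\mathcal N(x)}\,dx$, where $\mathcal N(x)$ is the least number of balls of radius $x$ in the metric $\sqrt{R(\cdot,\cdot)}$ that cover $V$.
\item $\tc\le Cm\sqrt{nR}$.
\end{enumerate}
\end{lemma}

A current flow is acyclic, so it is an average of paths from $u$ to $v$ whose mean length is $\Lambda(u,v)$. Together with Rayleigh monotonicity and the Cauchy--Schwarz inequality this gives (i). The bounds on $\thit$ in (ii) come from the commute time identity, see \cite{LP}, and those on $\tc$ are from \cite{Feige} and \cite{AKLLR}. Part (iii) is the main theorem of \cite{DLP}, and (iv) is Dudley's bound, see \cite{Tal}. For (v), take every $(\lfloor x^2\rfloor+1)$th vertex of a tour around a spanning tree. This shows that $\mathcal N(x)\le3n/x^2$ for $x\le\sqrt R$. Since $\sqrt{\log y}\le Cy^{1/4}$ for $y\ge1$, part (iv) gives $\gamma\le C(nR)^{1/4}$, and (v) follows from (iii).

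We also use two probabilistic inequalities. Suppose that a martingale starts at $0$, has increments at most $b$ in absolute value, and has predictable quadratic variation at most $v$ up to a bounded stopping time $\tau$. Freedman's inequality \cite{Fr} states that
\begin{equation}\label{eq:freedman}
\Pr\{|M_\tau|\ge z\}\le2\exp\Bigl(-\frac{z^2}{2v+2bz/3}\Bigr).
\end{equation}
Next, suppose that $\rho_1,\rho_2$ are metrics on $V$ and that the centred random variables $Z_u$ satisfy
\[
\Pr\{|Z_u-Z_v|\ge z\}\le2\exp\bigl(-\min\{z^2/\rho_2(u,v)^2,\ z/\rho_1(u,v)\}\bigr)
\]
for all $u\ne v$ and $z>0$. Then, by \cite[Theorem 1.2.7]{Tal},
\begin{equation}\label{eq:chaining}
\E\max_{u,v}|Z_u-Z_v|\le C\bigl(\gamma_1(V,\rho_1)+\gamma_2(V,\rho_2)\bigr).
\end{equation}

\section{The upper bound: Proof of Theorem \ref{thm:upper}}

\begin{lemma}\label{lem:flux}
For every rule, every function $h$ and all $t_0\le t$,
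\[
|F_t(h)-F_{t_0}(h)|\le\min\{\|\nabla h\|_1,\ 2(k+1)(\max h-\min h)\}.
\]
\end{lemma}
\begin{proof}
The first bound holds because no edge is used by two red steps. For the second, let $r^-(x)$ and $r^+(x)$ count the red steps into and out of $x$ up to time $t$. Then $F_t(h)=\sum_x(r^-(x)-r^+(x))h(x)$, and the coefficients sum to zero.

A red step into $x$ is followed at once by a red step out of $x$, unless it exhausts $x$ or ends at time $t$. At most one red step into $x$ is exceptional in this way, so $r^-(x)-r^+(x)\le1$. If equality holds, then either $x=X_t$, or $x$ is exhausted and $\deg(x)=r^-(x)+r^+(x)$ is odd. The positive coefficients therefore sum to at most $k+1$, and $|F_t(h)|\le(k+1)(\max h-\min h)$. Apply this at times $t$ and $t_0$.
\end{proof}

Put
\[
\theta=\min\{\Lambda,2(k+1)R\},\qquad L=K(1+\theta+\gamma^2),
\]
where $K\ge1$ is a large absolute constant. Fix $t_0$ and condition on the first $t_0$ steps. We show that, with conditional probability at least $1/2$, every edge is blue by time $t_0+4mL$. For the rest of this section $\ell$, $F$ and $M$ count only the steps from time $t_0$ onwards.

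Let $\tau$ be the first time at which $\max_x\ell_\tau(x)\ge L$. At most $m$ red steps and at most $2mL+1$ blue steps are taken between $t_0$ and $\tau$. So $\tau\le t_0+4mL$. Also $\max_x\ell_\tau(x)\le L+1\le2L$.

Fix a vertex $o$. For each $u$ choose $h_u$ with $\Delta h_u=\one_u-\one_o$, and put $Z_u=M_\tau(h_u)$. The function $h=h_u-h_v$ is the voltage of a unit current between $u$ and $v$. Hence
\[
\max h-\min h=\sum_{xy\in E}(h(y)-h(x))^2=R(u,v),\qquad\|\nabla h\|_1=\Lambda(u,v).
\]
By \eqref{eq:dynkin} and Lemma \ref{lem:flux},
\begin{equation}\label{eq:diff}
|\ell_\tau(u)-\ell_\tau(v)|\le R+\theta+|Z_u-Z_v|.
\end{equation}

The increments of $M(h)$ are at most $R(u,v)$ in absolute value. Its predictable quadratic variation at time $\tau$ is at most
\[
\sum_x\ell_\tau(x)\sum_{y\sim x}(h(y)-h(x))^2\le4LR(u,v).
\]
By \eqref{eq:freedman}, the hypothesis of \eqref{eq:chaining} holds with $\rho_2(u,v)=4\sqrt{LR(u,v)}$ and $\rho_1(u,v)=2R(u,v)$. Using \eqref{eq:gamma} we get
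\[
\E\max_{u,v}|Z_u-Z_v|\le C(\sqrt L\,\gamma+\gamma^2)\le C(K^{-1/2}+K^{-1})L.
\]
Choose $K$ so that this is at most $L/8$ and so that $R+\theta\le L/4$. By Markov's inequality and \eqref{eq:diff}, with probability at least $1/2$ we have $\ell_\tau(x)\ge L/2>0$ for every $x$. In that case a blue step has been taken from every vertex, so every edge is blue.

Repeating over consecutive intervals gives $T_E=O(mL)$. By Lemma \ref{lem:facts} we have $m\gamma^2=O(\tc)$ and $mR\le\tc$, and the main bound follows. For the first consequence, Lemma \ref{lem:facts} gives $m\Lambda\le m\sqrt{mR}\le m\sqrt{\thit}$ and $\tc\le Cm\sqrt{nR}=O(m\sqrt{\thit})$. The second follows from $\Lambda<n$ and $\tc\le2mn$, and the third from $mR\le\tc$. \qed

\section{Slow graphs}

\subsection{The lower bound: Proof of Theorem \ref{thm:lower}(i)}

Use the ratchet of Lemma \ref{lem:ratchet} with $\e=1$, and let $\beta$ be the number of its edges once the blocks are attached. Let $\psi_v(x)$ be the expected time for simple random walk on $G$ to hit $v$ from $x$. Then $\Delta_G\psi_v=2m\one_v-\deg$. So $(\psi_v-\psi_u)/2m$ is the voltage of a unit current between $u$ and $v$, and
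\[
\|\nabla\psi_u\|_1+\|\nabla\psi_v\|_1\ge2m\Lambda(u,v).
\]
We may therefore choose $\psi=\psi_v$ with $\|\nabla\psi\|_1\ge m\Lambda$. Orient each edge of $G$ so that $\psi(q_e)\ge\psi(p_e)$.

Run the walk on $G^\sigma_0$, and let $\tau$ be the first time $t\ge C_V$ at which it is at a base vertex. This time has finite mean. At time $\tau$ every chute is blue, so Lemma \ref{lem:ratchet} gives $\E\Phi_e(\tau)\ge N-1-\e\ge2$ for every $e$. Thus $\E F_\tau\ge2\|\nabla\psi\|_1$.

At most $C_V$ steps are taken from base vertices before time $\tau$. Since $\Delta_G\psi\ge-\deg$ and $\kappa<1$, the first term on the right of \eqref{eq:base} is at least $-C_V$. The left side is at most $\max\psi-\min\psi\le\|\nabla\psi\|_1$. Optional stopping gives
\[
\|\nabla\psi\|_1\ge-\E C_V+2\|\nabla\psi\|_1,
\]
so $\E C_V\ge m\Lambda$. By Lemma \ref{lem:blocks} the same bound holds on $G'=G^\sigma$. \qed

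\subsection{Matching bounds: Proof of Theorem \ref{thm:lower}(ii)}

{\bf Upper bound.} Let $G'$ be any $\beta$-decoration. It has $O(m)$ edges. When a unit current flows between base vertices $u$ and $v$, the current through each copy equals the current in the corresponding edge of $G$. No edge of the copy carries more than this, and the hanging graphs carry nothing. So $\Lambda_{G'}(u,v)\le\beta\Lambda(G)$.

Let $z$ be an interior vertex of a copy with terminals $p,q$. The unit current from $z$ to $v$ is the sum of two flows. One is the unit current from $z$ to $\{p,q\}$ inside the copy, with both terminals grounded. The other is a convex combination of the unit currents from $p$ and from $q$ to $v$. The same holds, with one terminal, for a vertex of a hanging graph. Hence $\Lambda(G')\le2\beta(\Lambda(G)+1)$.

Resistances between base vertices of $G'$ are those of $G$ multiplied by a fixed factor, which is at most $\beta$. Each of the $O(n)$ other vertices is within resistance $\beta$ of a base vertex. The Gaussian vectors of Lemma \ref{lem:facts}(iii) therefore satisfy $\E\max\zeta'\le\sqrt\beta\,\E\max\zeta+C\sqrt{\log n}$. It follows that $\tc(G')\le C(\tc(G)+m\log n)$. Finally $\Lambda(G)\ge\mathrm{diam}(G)\ge c\log n$, so Theorem \ref{thm:upper} gives $T_E(G')\le C(\tc(G)+m\Lambda(G))$.

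\medskip
\noindent{\bf Lower bound.} In view of part (i), it suffices to find a decoration with $T_V\ge c\,\tc(G)$. Replace each edge by two paths of length 2, and hang a triangle from each base vertex. All degrees are now even. So the blue steps form a simple random walk $Y$, determined by the stacks alone, and each red phase starts and ends at the current position of $Y$.

Mark a base vertex if its two triangle edges come last in its order. The marks are independent of each other and of $Y$, and each has probability at least $1/r$, where $r=\binom{2D+2}{2}$. Let $x$ be marked and not yet visited by $Y$. Whenever a red phase arrives at $x$, an odd number of the non-triangle edges at $x$ are still red, so the walk leaves along one of them. Thus the triangle at $x$ is not entered before $Y$ visits $x$. It follows that $C_V$ is at least the time $Y$ takes to visit all marked vertices.

Now partition the base vertices into $r$ classes, independently and uniformly at random. The marked set stochastically contains one class. The time to visit all base vertices is at most the sum of the times to visit the $r$ classes, and these times have the same mean. Hence $T_V\ge\tc(G)/r$. \qed

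\subsection{Cubic graphs: Proof of Corollary \ref{cor:cubic}}\label{sec:cubic}

Theorem \ref{thm:upper} gives $T_E=O(n\sqrt{\thit})$. Since $\thit\le\tc$ and $\tc\ge cn\log n$, we get
\[
T_E/\tc=O(n/\sqrt{\tc})=O(\sqrt{n/\log n}).
\]

For the examples, let $w\ge4$ be even and let $l\ge w$. Let $H$ be a cubic graph on $w$ vertices whose Laplacian has spectral gap at least an absolute constant. Form the Cartesian product of $H$ with a path on $l$ vertices, and call the copies of $H$ \emph{layers}. Replace each vertex of degree $j$ in the product by a $j$-cycle, one vertex of the cycle for each incident edge. This gives a cubic graph $G$ with $\Lambda(G)\ge\mathrm{diam}(G)\ge l-1$. Let $G'$ be the cubic graph supplied by Theorem \ref{thm:lower}(i). It has $n=\Theta(lw)$ vertices, and
\[
T_V(G')\ge cnl.
\]

In the product we can send a unit flow from layer $i$ to layer $j$ in three stages. First spread it uniformly over layer $i$, which costs energy $O(1)$ by the spectral gap. Then carry it along the $w$ parallel paths, at cost $|i-j|/w$. Finally collect it at the target vertex, at cost $O(1)$. The two replacements increase the energy by at most a constant factor. So vertices of $G'$ lying over layers $i$ and $j$ satisfy
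\begin{equation}\label{eq:layers}
R(u,v)\le C(1+|i-j|/w).
\end{equation}
Hence $\thit(G')=O(nl/w)=O(l^2)$. Comparing the lower bound on $T_V(G')$ with Theorem \ref{thm:upper} gives
\[
\thit(G')=\Theta(l^2),\qquad T_V(G')=\Theta(nl)=\Theta\bigl(n\sqrt{\thit(G')}\bigr).
\]
As $w$ ranges from $l$ down to $4$, the order of $l^2$ ranges from $n$ to $n^2$.

We always have $\mathcal N(x)\le n$. By \eqref{eq:layers}, $\mathcal N(x)\le1+Cl/(wx^2)$ once $x$ exceeds a constant. Lemma \ref{lem:facts}(iii) and (iv) then give $\tc(G')=O(n(\log n+l/w))$. Take $l=\lceil w\log w\rceil$. Then $\tc(G')=\Theta(n\log n)$ and $l=\Theta(\sqrt{n\log n})$, as required. \qed

\subsection{Vertex-transitive graphs: Proof of Theorem \ref{thm:transitive}}

Take a vertex-transitive expander on $w$ vertices from a family of fixed odd degree. (The parity of the degree can be changed by taking a product with $K_2$.) Let $H$ be its Cartesian product with a cycle of length $2w$. Then $H$ has odd degree $D$ and layers $0,\dots,2w-1$. Fix an odd $r$ with $(1-1/(D+1))^{(r-2)/2}\le1/4$. Form $G$ by replacing each vertex of $H$ by $K_r$ and each edge by $K_{r,r}$.

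The graph $G$ is vertex-transitive, has odd degree $r-1+rD$, and has $n=2rw^2$ vertices. The flow of Section \ref{sec:cubic} shows that $R=O(1)$, so $\thit=O(n)$. From any vertex, simple random walk therefore crosses a given edge within $Cn$ steps with probability at least $1/2$. A union bound shows that it crosses all edges in expected time $O(n\log n)$. Theorem \ref{thm:upper} gives $T_E=O(n^{3/2})$ for every rule.

Let $\psi=j(2w-j)$ on layer $j$. Pair each clique in layer $2j$ with the adjacent clique in layer $2j+1$. Write each pair as $A,B$, where $\psi$ is larger on $B$, and choose $u\in A$ and $v\in B$. Let $U$ be the spanning subgraph that contains, for each pair, the edge $uv$, the edges from $u$ to the rest of $A$, and the edges from $v$ to the rest of $B$. All degrees in $U$ are odd. So deleting the edges of $U$ leaves a graph with even degrees, and that graph is connected. The rule first follows an Euler tour of it. Afterwards it takes $uv$ as early as possible from $u$, and as late as possible from $v$.

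After the tour, any visit to $A$ while $uv$ is red leads at once to a crossing from $u$ to $v$. A crossing from $v$ to $u$ can only occur after the other $r-1$ edges of $U$ at $v$ have been used. Each red phase uses at most two of them, so at least $(r-2)/2$ red phases must first end in $B$. Each of these is followed by a blue step, which enters $A$ with probability at least $1/(D+1)$. Hence $uv$ is first crossed from $u$ to $v$ with probability at least $3/4$.

The tour and the edges inside cliques contribute nothing to the flux of $\psi$. Therefore
\[
\E F_{C_E}(\psi)\ge\frac w2\sum_{j=0}^{w-1}|2w-4j-1|\ge cw^3.
\]
Also $0\le\psi\le w^2$ and $\Delta\psi\ge-2\deg$. By \eqref{eq:dynkin} and optional stopping, $w^2\ge-2\E C_E+cw^3$. So $\E C_E=\Omega(n^{3/2})$. \qed

\section{Lattices: Proof of Theorem \ref{thm:lattice}}

By Lemma \ref{lem:blocks} we may work on the bare graph. We use the ratchet of Lemma \ref{lem:ratchet} with the value $\e=\e(d)$ fixed in Section \ref{sec:rec}. Let $x_1=0,x_2,\dots$ be the base vertices in the order of their first visits, so that $x_s=X_{\tau_s}$.

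A vertex that is visited infinitely often is eventually exhausted. Almost surely its neighbours are then visited infinitely often as well. So either all vertices are visited infinitely often, or none is.

\subsection{The range: Proof of Lemma \ref{lem:range}}\label{sec:range}

For a finite set $B$ in the bare graph, let $\phi_B(x)$ be the expected time for simple random walk from $x$ to leave $B$. Write $\EE(f,g)$ for the sum over edges $xy$ of $(f(x)-f(y))(g(x)-g(y))$, and put $\EE(f)=\EE(f,f)$. Since $\Delta\phi_B=-\deg$ on $B$,
\begin{equation}\label{eq:torsion}
\EE(f,\phi_B)=\sum_x\deg(x)f(x)\qquad\text{whenever $f$ vanishes off $B$.}
\end{equation}

Let $S$ be a finite set with base vertices $S_0$ and edge boundary $\partial S$. Then $|\partial S|$ is at least the size of the edge boundary of $S_0$ in $\Z^d$, and $|S|\le C(|S_0|+|\partial S|)$. The isoperimetric inequality of $\Z^d$ therefore gives $|S|\le C|S|^{1/d}|\partial S|$. Apply this to the level sets of $\phi_B$, and use \eqref{eq:torsion} and Cauchy--Schwarz:
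\[
\EE(\phi_B)\le C\sum_x\phi_B(x)\le C|B|^{1/d}\|\nabla\phi_B\|_1\le C|B|^{1/d+1/2}\EE(\phi_B)^{1/2}.
\]
Thus $\EE(\phi_B)\le C|B|^{1+2/d}$.

Now let $B'\subset B$ and $v\in B\setminus B'$. By \eqref{eq:torsion}, $\EE(\phi_B-\phi_{B'})=\EE(\phi_B)-\EE(\phi_{B'})$. The function $\phi_B-\phi_{B'}$ equals $\phi_B(v)$ at $v$ and vanishes off $B$. On an axis-parallel line through a base vertex nearest to $v$, there is a base vertex $z\notin B$ within distance $C|B|$ of $v$. Resistances in $\Z^2$ grow logarithmically with distance \cite{LP}, so a flow in one decorated plane shows that $R(v,z)\le C\log(2|B|)$. Hence
\begin{equation}\label{eq:increment}
\phi_B(v)^2\le C\log(2|B|)\bigl(\EE(\phi_B)-\EE(\phi_{B'})\bigr).
\end{equation}

Consider the blue phases that begin before $\tau_s$. Let the $j$th begin at $v_j$, let $B_j$ be the set of exhausted vertices at that moment, and put $B_0=\emptyset$. The sets $B_j$ increase, $v_j\in B_j\setminus B_{j-1}$, and $|B_j|\le Cs$. In particular there are at most $Cs$ such phases. Given the past, the $j$th has expected length $\phi_{B_j}(v_j)$. By \eqref{eq:increment} and Cauchy--Schwarz, on every trajectory,
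\[
\sum_j\phi_{B_j}(v_j)\le\bigl(Cs\log 2s\bigr)^{1/2}\bigl(Cs^{1+2/d}\bigr)^{1/2}=O(s^{1+1/d}\log2s).
\]
There are at most $Cs$ red steps before $\tau_s$, and the lemma follows. \qed

\subsection{Recurrence}\label{sec:rec}

Direct each edge of $\Z^d$ towards its endpoint of smaller Euclidean norm. We use the test functions
\[
\psi_1(x)=-|x|^2,\qquad\psi_2(x)=(1+|x|^2)^{-\alpha/2},\quad\text{where }\alpha=d-\tfrac32.
\]
Both increase along every directed edge. For $\psi\in\{\psi_1,\psi_2\}$ let $g(x)=\max_{y\sim x}|\psi(y)-\psi(x)|$. This has order $1+|x|$ for $\psi_1$, and order $(1+|x|)^{1/2-d}$ for $\psi_2$.

For $x\ne0$, let $e(x)$ be an edge with tail $x$ that reduces a coordinate of largest absolute value. There is a constant $c_0=c_0(d)\in(0,1]$ such that, for both test functions, $\psi$ increases by at least $c_0g(x)$ along $e(x)$. We fix $\e=c_0/(8d^2)$.

\begin{claim}\label{cl:gain}
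Let $\tau\le\tau_s$ be a stopping time at which the walk is at a base vertex, and let $A=\{x_i:\tau_i<\tau\}$. For both test functions,
\[
\E F_\tau\ge\frac{c_0}{4d}\,\E\sum_{x\in A}g(x)-C.
\]
\end{claim}
\begin{proof}
At the first visit to $x\neq0$, the edge at $x$ of ratchet $e(x)$ is either already blue, or is taken next with probability at least $1/(2d)$. So $\E I_{e(x)}(\tau)\ge\Pr\{x\in A\}/(2d)$.

The event $S_e(\tau)=1$ is determined by the walk up to its first entry into ratchet $e$, so it is independent of $\xi_e$. It also implies that an endpoint of $e$ lies in $A$. By Lemma \ref{lem:ratchet},
\[
\E F_\tau\ge\frac{c_0}{2d}\,\E\sum_{x\in A\setminus\{0\}}g(x)-2d\e\,\E\sum_{x\in A}g(x).
\]
Since $2d\e=c_0/(4d)$, the claim follows.
\end{proof}

First take $\psi=\psi_1$ and $\tau=\tau_s$. Here $\Delta_G\psi_1=-2d$ and $\psi_1\le0=\psi_1(0)$. So \eqref{eq:base} and optional stopping give $\E F_{\tau_s}\le\E\tau_s$. By Claim \ref{cl:gain} and Lemma \ref{lem:range},
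\[
\E\sum_{i<s}|x_i|=O(s^{1+1/d}\log s).
\]
By Markov's inequality, with probability $1-O(1/\log s)$ at least half of $x_1,\dots,x_{s-1}$ have norm at most $s^{1/d}\log^2s$. On this event,
\[
\sum_{i<s}(1+|x_i|)^{1/2-d}\ge cs^{1/(2d)}(\log s)^{1-2d}.
\]
Letting $s\to\infty$ we obtain
\begin{equation}\label{eq:diverge}
\sum_{i\ge1}(1+|x_i|)^{1/2-d}=\infty\qquad\text{almost surely.}
\end{equation}

Next take $\psi=\psi_2$. Taylor expansion gives
\[
\Delta_G\psi_2(x)\sim\alpha(\alpha+2-d)|x|^{-\alpha-2}=\tfrac\alpha2|x|^{-\alpha-2}\qquad\text{as }|x|\to\infty.
\]
So $\Delta_G\psi_2\ge0$ outside a finite set $K\subset\Z^d$. Let $\rho_j\le\infty$ be the time of the $j$th visit to $K$, and put $\tau=\min\{\rho_j,\tau_s\}$. Since $0<\psi_2\le1$, the first term on the right of \eqref{eq:base} is at least $-j$. Hence $\E F_\tau\le j+1$. Apply Claim \ref{cl:gain} and let $s\to\infty$ to get
\[
\E\sum_{i:\,\tau_i<\rho_j}(1+|x_i|)^{1/2-d}<\infty.
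\]
By \eqref{eq:diverge}, $\rho_j$ is almost surely finite. This holds for every $j$, so $K$ is visited infinitely often. This proves part (i).

\subsection{Transience}

Direct each edge in the positive coordinate direction. The resulting decoration is invariant under translations. Let $\psi(x)$ be the sum of the coordinates of $x$. Then $\Delta_G\psi=0$, and at times when $X_t$ is a base vertex, \eqref{eq:base} becomes
\[
\psi(X_t)=\sum_e\Phi_e(t)+M_t.
\]

Let $s(t)$ be the number of base vertices visited by time $t$. It tends to infinity by Lemma \ref{lem:range}. Each of $x_2,\dots,x_{s(t)}$ was first reached by passing through a ratchet, and these ratchets are distinct. So $\sum_eI_e(t)\ge s(t)-1$.

At most $2ds(t)$ ratchets have been entered by time $t$. Reveal the data inside a ratchet when it is first entered. This shows that the variables $\xi_e$, listed in order of first entry, are i.i.d. By the strong law and Lemma \ref{lem:ratchet}, almost surely, for all large $t$ at which $X_t$ is a base vertex,
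\[
\sum_e\Phi_e(t)\ge s(t)-1-4d\e s(t)\ge s(t)/2-1.
\]

The martingale $M_t$ has bounded increments. By Azuma's inequality and the Borel--Cantelli lemma, almost surely $|M_t|\le t^{0.55}$ for all large $t$. Lemma \ref{lem:range} gives $\Pr\{\tau_{2^{j+1}}>2^{1.6j}\}=O(j2^{-0.1j})$, so almost surely $\tau_s\le s^{1.6}$ for all large $s$. Since $t<\tau_{s(t)+1}$, we get $|M_t|\le(s(t)+1)^{0.88}$ eventually. Hence $\psi(X_t)\to\infty$ along the times spent at base vertices. This proves part (ii). \qed

\section{Ratchets: Proof of Lemma \ref{lem:ratchet}}\label{sec:ratchet}

Fix one ratchet and drop the subscript $e$. The inner vertices of the wire, of a chute, or of a path in a guard have degree 2. So when the walk first enters such a path, it crosses the whole path at once by red steps.

At a time when the walk is at a base vertex, let $Q^+$ be the number of chutes that were first crossed starting from their vertex $a_i$. Let $Q^-$ be the number first crossed in the other direction, so that $Q=Q^++Q^-$. Let $\omega=1$ if the wire was first crossed from $a_N$ to $b_1$, let $\omega=-1$ if it was first crossed in the other direction, and let $\omega=0$ if it is red. We show that $\Phi$ is close to $Q^+-Q^-+\omega$, that usually $Q+\omega\ge I$, and that usually $Q^-=0$.

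\begin{claim}\label{cl:voltage}
If $W\ge8N(N+2)/\e$, and $L_2$ is large enough in terms of the other parameters, then $|\Phi-(Q^+-Q^-+\omega)|\le\e/2$.
\end{claim}
\begin{proof}
Let $L_2\to\infty$ with the other parameters fixed. The current through each chute tends to zero. So $\eta$ converges on the spine to the linear function with slope $1/(2N+W)$, and on the $i$th guard to its limiting value at $b_i$.

In the limit, the total increase of $\eta$ along the wire lies in $[1-2N/W,1]$. So does its total increase along each chute, starting from $a_i$. The absolute increments over all the other edges sum to at most $2N/W$. The limiting error is therefore at most $(N+2)\cdot2N/W\le\e/4$, whichever edges have been crossed and in whichever directions.
\end{proof}

Call $a_i$ \emph{eager} if its chute edge comes first in its order. These events are independent and have probability $1/3$.

\begin{claim}\label{cl:eager}
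If at least two of the $a_i$ are eager, then $Q+\omega\ge I$ whenever the walk is at a base vertex.
\end{claim}
\begin{proof}
This is clear if $Q\ge2$, so suppose that $Q\le1$. If an eager vertex has been visited, then its chute is blue. So some $a_j$ has not been visited.

Suppose that $I=1$. Then $j>1$, and we claim that one of the chutes at $a_1,\dots,a_{j-1}$ is blue. If not, $pa_1$ is the only edge out of $\{a_1,\dots,a_{j-1}\}$ that has been used. The walk entered this set along $pa_1$ and later left along it. That was a blue step from $a_1$, which is impossible while the chute at $a_1$ is red.

In the same way, if $\omega\ne0$ then $j<N$ and one of the chutes at $a_{j+1},\dots,a_N$ is blue. Here the first edge of the wire plays the role of $pa_1$. Thus $Q\ge I+|\omega|$, and the claim follows.
\end{proof}

\begin{claim}\label{cl:guard}
Given $N$, $W$ and $\delta>0$, we can choose $J$ and $L_1$ so that the following holds for every $L_2$ and every $i$. There is an event of probability at least $1-3\delta$, depending only on the data at interior vertices of the ratchet, on which the $i$th chute is not first entered from its guard.
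\end{claim}
\begin{proof}
Consider the walk up to the moment when it first enters the $i$th chute, from either end. We begin by bounding the number of blue steps from $y_1$ in this period.

Let $v_0=y_1,v_1=b_i,\dots,v_r=a_i$ be the path that follows the spine from $b_i$ to $a_i$. Then $r\le2N+W$. Every step from $a_i$ in this period is red, so $a_i$ is visited at most $n_r=3$ times. Suppose that $v_{j+1}$ is visited at most $n_{j+1}$ times. Let $n_j'$ be the position, in the stack of $v_j$, of the $(n_{j+1}+1)$th occurrence of the edge $v_jv_{j+1}$. Then fewer than $n_j'$ blue steps are taken from $v_j$, and $v_j$ is visited at most $n_j=n_j'+4$ times. By induction, at most $\nu_1=n_0'$ blue steps are taken from $y_1$. The variable $\nu_1$ is an almost surely finite function of the stacks, and its law depends only on $r$.

For $2\le j\le J$, let $\nu_j$ be the position of the first occurrence of the edge $y_jz_{j-1}$ in the stack of $y_j$. Each $z_j$ has one edge not on its two paths to $y_j$, which we call its \emph{onward} edge. For $j=J$ this is an edge of the chute.

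Next consider one of the two paths from $y_j$ to $z_j$. The stacks at its inner vertices define a sequence of \emph{trials}. Each trial starts at the neighbour of $y_j$ on the path and reads fresh stack entries until it reaches $y_j$ or $z_j$. The trials are independent simple random walks, and each ends at $z_j$ with probability $1/L_1$.

Our event is the intersection of three conditions, where $K$ is an integer to be chosen.
\begin{enumerate}[(a)]
\item For some $j$, the onward edge comes last in the order at $z_j$.
\item $\nu_1,\dots,\nu_J\le K$.
\item On each of the $2J$ paths, the first $K$ trials all end at $y_j$.
\end{enumerate}
Choose $J$ with $(2/3)^J\le\delta$. Then choose $K$ so that (b) fails with probability at most $\delta$ for every $i$. This choice does not depend on $L_1$ or $L_2$. Finally choose $L_1\ge2JK/\delta$. Each condition now fails with probability at most $\delta$.

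Suppose that all three hold. During the period considered, the guard can be entered only along $b_iy_1$. On its first entry the walk crosses one of the paths to $z_1$. At each $z_j$ that it reaches, it either takes the onward edge or returns to $y_j$ along the second path. By (a) it returns for some $j$, before entering the chute. At that point $y_j$ is exhausted and both paths from $y_j$ to $z_j$ are blue.

If $j\ge2$, the walk makes blue excursions from $y_j$ into these two paths until it takes the edge $y_jz_{j-1}$. These excursions are the trials. By (b) there are at most $K$ of them, and by (c) none reaches $z_j$. At $z_{j-1}$ the only red edge lies on the second path to $y_{j-1}$, so the walk is forced along that path. It is then in the same situation with $j-1$ in place of $j$.

Eventually the walk reaches $y_1$ with both paths to $z_1$ blue and the chute still red. To enter the chute from the guard, it would now have to reach $z_1$ by a trial from $y_1$. But at most $\nu_1\le K$ blue steps are taken from $y_1$ in the period, and by (c) none of the resulting trials reaches $z_1$.
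\end{proof}

We now fix the parameters in order. The probability that fewer than two of the $a_i$ are eager is $(1+N/2)(2/3)^N$. Choose $N\ge4$ so that this is at most $\e/(8N+4)$. Next choose $W$ as in Claim \ref{cl:voltage}. Then choose $J$ and $L_1$ by Claim \ref{cl:guard}, with $3N\delta=\e/(8N+4)$. Finally choose $L_2$ as in Claim \ref{cl:voltage}.

Call the ratchet \emph{good} if at least two of the $a_i$ are eager and the event of Claim \ref{cl:guard} holds for every $i$. Otherwise call it \emph{bad}. It is bad with probability at most $\e/(4N+2)$. Put
\[
\xi=\e/2+(2N+1)\one_{\{\text{bad}\}}.
\]
Then $\E\xi\le\e$. Different ratchets have disjoint interiors, so the variables $\xi_e$ are i.i.d.

Suppose that the walk is at a base vertex. If $S=0$, then $\Phi=Q=I=0$ and the required inequality holds. If $S=1$ and the ratchet is good, then $Q^-=0$, and Claims \ref{cl:voltage} and \ref{cl:eager} give
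\[
\Phi\ge Q+\omega-\e/2\ge\max\{Q-1,I\}-\xi.
\]
If $S=1$ and the ratchet is bad, then $\Phi\ge-N-1-\e/2$ while $\max\{Q-1,I\}\le N$, so the same inequality holds. This completes the proof of Lemma \ref{lem:ratchet}. \qed

\end{document}
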